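\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amssymb,amsthm,amsfonts}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremn}{Theorem}[section]
\newtheorem{lemma}[theoremn]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theoremn]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Standing notation}

\newcommand{\Qdp}{\mathrm{Qd}(p)}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\ol}{\overline}

\begin{document}

\title[The ZJ-theorem for centralizers of Thompson subgroups]{The ZJ-theorem for centers and centralizers of Thompson subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, $P\in Syl_p(G)$, and $D$ a strongly closed subgroup in $P$. Let $J$ be any of the Thompson subgroups $J_o(D)$, $J_r(D)$, $J_e(D)$. We first show that if $C_G(O_p(G))\leq O_p(G)$, then $\Omega(Z(J))$, $Z(J)$ and $C_D(J)$ have the same normalizer in $G$. No stability hypothesis is needed for this. Secondly, we deduce that $Z(J)$ and $C_D(J)$ are normal in $G$ when $G$ is also $p$-stable. This removes the operator $\Omega$ from K{\i}zmaz's extension of the ZJ-theorem and settles a problem recorded by Allcock. Thirdly, we obtain the corresponding theorems on control of fusion and $p$-nilpotency. For $p\geq5$, we show that the normalizers of $\Omega(Z(J))$ and $Z(J)$ induce the same fusion on $P$ in every finite group. The proofs compare the hypercenter of $G$ with that of $N_G(J)$.
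\end{abstract}

\maketitle

\section{Introduction}

In this article, groups are finite and $p$ is an odd prime. For a $p$-group $S$, let $\A_o(S)$ be the set of its abelian subgroups of largest order, $\A_r(S)$ the set of its abelian subgroups of largest rank, and $\A_e(S)$ the set of its elementary abelian subgroups of largest order. The three Thompson subgroups of $S$ are
$$J_x(S)=\langle A\mid A\in\A_x(S)\rangle,\qquad x\in\{o,r,e\}.$$
The subgroup generated by the elements of order $p$ in $S$ is denoted by $\Omega(S)$. A group $G$ has \emph{characteristic $p$} if $C_G(O_p(G))\leq O_p(G)$. A subgroup $D$ of $P\in Syl_p(G)$ is \emph{strongly closed} in $P$ if $D^g\cap P\leq D$ for all $g\in G$.

\begin{definition*}
A group $H$ acts \textbf{$p$-stably} on a $p$-group $U$ if every $h\in H$ with $[U,h,h]=1$ maps into $O_p(H/C_H(U))$. A group $G$ is \textbf{$p$-stable} if $N_G(U)$ acts $p$-stably on $U$ for every $p$-subgroup $U$.
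\end{definition*}

Building on Thompson's replacement theorem \cite{Thm}, Glauberman proved in \cite{Gla} that $Z(J_o(P))\unlhd G$ whenever $G$ is $p$-stable of characteristic $p$. K{\i}zmaz extended this ZJ-theorem to strongly closed subgroups and to the other two Thompson subgroups.

\begin{theorem*}[K{\i}zmaz {\cite[Theorem B]{Kiz}}]
If $G$ is $p$-stable of characteristic $p$ and $D$ is strongly closed in $P\in Syl_p(G)$, then $G$ normalizes $Z(J_o(D))$, $\Omega(Z(J_r(D)))$ and $\Omega(Z(J_e(D)))$.
\end{theorem*}

K{\i}zmaz observed that his method does not appear to allow the removal of $\Omega$. Allcock \cite{All} later gave an axiomatic version, which needs $p$-stable action only on normal $p$-subgroups and proves that the intersection of a suitable family of abelian subgroups is normal. For $\A_r(D)$ and $\A_e(D)$ this intersection is again $\Omega(Z(J_e(D)))$. Allcock records in \cite[Section 1]{All} that it is not known whether the ZJ-theorem holds for $Z(J_r(P))$. Other analogues of the ZJ-theorem, which use differently defined abelian subgroups, are due to Stellmacher \cite{Ste}, Glauberman and Solomon \cite{GS}, and Flavell and Stellmacher \cite{FS}.

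Our main purpose is to remove $\Omega$, and moreover to replace the center of the Thompson subgroup by its full centralizer in $D$.

\begin{notation*}
From now on, $G$ is a group, $P\in Syl_p(G)$, $D$ is a strongly closed subgroup in $P$, and $x\in\{o,r,e\}$. We put
$$J=J_x(D)\qquad\text{and}\qquad N=N_G(J).$$
\end{notation*}

All of our results rest on the following comparison of hypercenters.

\begin{theorem}\label{A}
Suppose that $G$ has characteristic $p$. Then
\begin{enumerate}[label=(\alph*)]
\item $Z_\infty(N)\cap C_G(J)\leq Z_\infty(G)$;
\item if $p\geq 5$, then $Z_\infty(N)=Z_\infty(G)$.
\end{enumerate}
\end{theorem}

Its model is Glauberman's theorem on weakly closed elements \cite{GlaW}, which gives $Z(N)=Z(G)$ here when $J=J_o(P)$. The passage from the center to the hypercenter is what lets us climb from $\Omega(X)$ to $X$ in the next theorem.

\begin{theorem}\label{B}
Suppose that $G$ has characteristic $p$. If $X$ is a normal $p$-subgroup of $N$ that centralizes $J$, then
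$$N_G(\Omega(X))=N_G(X)=C_G(X)N.$$
This applies to $X=Z(J)$ and to $X=C_D(J)$, and
$$N_G(\Omega(Z(J)))=N_G(Z(J))=N_G(C_D(J)).$$
\end{theorem}

Neither theorem assumes $p$-stability. Adding that assumption, we obtain our extension of the ZJ-theorem.

\begin{theorem}\label{C}
Suppose that $G$ has characteristic $p$ and acts $p$-stably on each of its normal $p$-subgroups. Then, for each $x\in\{o,r,e\}$,
$$Z(J_x(D))\unlhd G\qquad\text{and}\qquad C_D(J_x(D))\unlhd G.$$
Moreover $G=C_G(C_D(J))N$, so every subgroup of $C_D(J)$ normalized by $N$ is normal in $G$.
\end{theorem}

Take $D=P$. By the Frattini argument, $Z(J_r(P))$, $Z(J_e(P))$ and $C_P(J_e(P))$ are then characteristic in $G$. The first of these settles the problem recorded by Allcock. The last need not be abelian, unlike the subgroups in the results cited above. For instance, it equals $P$ whenever $\Omega(P)\leq Z(P)$.

\begin{remark}\label{example}
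Theorem \ref{A}(b) fails for $p=3$, and $Z(J)$ cannot be replaced by $Z_2(J)$ in Theorem \ref{C}. Let $Q=Q_1Q_2Q_3$ be the extraspecial central product of three nonabelian groups of order $27$ and exponent $3$. Let the alternating group $A_4$ act on $Q$ so that an element $t$ of order $3$ permutes the factors cyclically, while each involution inverts two of the groups $Q_i/Z(Q)$ and centralizes the third. Then $G=Q\rtimes A_4$ has characteristic $3$. It is $3$-stable, since its Sylow $2$-subgroups are abelian. Take $D=P=Q\langle t\rangle$.

The group $C_Q(t)$ is elementary abelian of order $27$ and is the preimage of $C_{Q/Z(Q)}(t)$. Hence abelian subgroups of $P$ have order at most $81$, whether or not they lie in $Q$. The elementary abelian subgroups of order $81$ include $\langle t\rangle\times C_Q(t)$ and a family generating $Q$. Thus $J=P=N$ for each $x$, although $Z_\infty(G)=Z(Q)$. Also $Z_2(J)=C_Q(t)$ is not normal in $G$.
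\end{remark}

\begin{definition*}
A subgroup $H$ with $P\leq H\leq G$ \textbf{controls strong $G$-fusion in $P$} if $g\in C_G(U)H$ whenever $U\leq P$, $g\in G$ and $U^g\leq P$. The group $G$ is \textbf{$p$-constrained} if $G/O_{p'}(G)$ has characteristic $p$. It is \textbf{$\Qdp$-free} if none of its sections is isomorphic to the natural semidirect product $\F_p^2\rtimes SL(2,p)$.
\end{definition*}

The two fusion theorems of \cite{Kiz} can be strengthened in the same way.

\begin{theorem}\label{D}
Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $G$ is $\Qdp$-free;
\item $G$ is $p$-stable, and $N_G(U)$ is $p$-constrained whenever $1\neq U\leq P$.
\end{enumerate}
Then each of $N_G(Z(J))$ and $N_G(C_D(J))$ controls strong $G$-fusion in $P$.
\end{theorem}

For $p\geq5$, Theorems \ref{A} and \ref{B} have counterparts with no hypothesis on $G$.

\begin{theorem}\label{E}
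Let $p\geq5$ and $X\unlhd P$. If $PC_N(X)$ controls strong $N$-fusion in $P$, then $PC_G(X)$ controls strong $G$-fusion in $P$.
\end{theorem}

\begin{corollary}\label{F}
If $p\geq5$, then $N_G(Z(J))$ controls strong $N_G(\Omega(Z(J)))$-fusion in $P$.
\end{corollary}

We do not know whether Corollary \ref{F} holds for $p=3$. Our last result sharpens the $p$-nilpotency criterion of \cite{Kiz}.

\begin{theorem}\label{G}
The group $G$ is $p$-nilpotent in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $N_G(Z(J))$ or $N_G(C_D(J))$ is $p$-nilpotent;
\item $p\geq5$ and $N_G(J)$ is $p$-nilpotent.
\end{enumerate}
\end{theorem}

\begin{remark}
For $J=J_o(P)$, part (a) is the Glauberman--Thompson theorem. It is also known, from Glauberman's work on transfer, that $N_G(J_o(P))$ controls transfer when $p\geq7$ (see \cite{Gla2} and the comments after \cite[Theorem 1.18]{Sam}). That work proceeds through commutator bounds on chief factors, as does our proof of Theorem \ref{A}(b). We claim no novelty for Theorem \ref{G}(b) when $J=J_o(P)$, or for the case $x=o$ of Lemma \ref{quartic} below.
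\end{remark}

\section{The proof of Theorem \ref{A}}

We write $[U,A;n]$ for $[U,A,\dots,A]$ with $n$ copies of $A$. We start with two lemmas of standard facts.

\begin{lemma}[{\cite[Theorems 5.3.2, 5.3.4, 5.3.6 and 5.3.10]{Gor}}]\label{coprime}
Let a $p'$-element $k$ act on a $p$-group $U$. Then $[U,k,k]=[U,k]$. Moreover, $k$ centralizes $U$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $k$ centralizes $U_0$ and $U/U_0$ for some $U_0\unlhd U$;
\item $k$ centralizes $\Omega(U)$;
\item $\langle k\rangle\times T$ acts on $U$ for some $p$-group $T$, and $k$ centralizes $C_U(T)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $S$ is a $p$-group and $A\in\A_x(S)$, then $\Omega(C_S(A))\leq A$. Consequently
$$\Omega(C_D(J))=\Omega(Z(J))=\Omega\Big(\bigcap_{A\in\A_x(D)}A\Big).$$
\item If $A\in\A_x(D)$, $g\in G$ and $A^g\leq P$, then $A^g\in\A_x(D)$. Consequently $N_G(T)\leq N$ whenever $J\leq T\leq P$.
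\item If $G$ has characteristic $p$ and $P\leq H\leq G$, then $H$ has characteristic $p$ and $Z_\infty(H)=C_P(O^p(H))$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof}]
If $y\in C_S(A)\setminus A$ has order $p$, then $A\times\langle y\rangle$ contradicts the maximality of $A$. This gives (a), and (b) follows from strong closure. In (c), $H$ has characteristic $p$ because $O_p(G)\leq O_p(H)$. So $Z_\infty(H)$ is a $p$-group, and $O^p(H)$ centralizes it by Lemma \ref{coprime}(a). Conversely, $H=PO^p(H)$ normalizes $C_P(O^p(H))$ and acts on it as a $p$-group.
\end{proof}

In the next three lemmas, $S$ is a $p$-group and $E\unlhd S$ has class at most $2$ and exponent dividing $p$. Baer's addition
$$u+v=uv[v,u]^{1/2}$$
makes $E$ a vector space over $\F_p$. The group $S$ acts linearly on it, and the commutator is an alternating bilinear map. Sums and products agree on commuting elements, and they agree modulo $E'$. Subgroups are subspaces, and a subspace whose elements commute pairwise is an elementary abelian subgroup.

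Given $A\in\A_x(S)$, we regard $E$ as a right module for the commutative ring $R=\F_p[A]$. Let $I$ be the augmentation ideal of $R$, which is nilpotent. By Lemma \ref{basic}(a), the space of fixed points of $A$ is
$$F=A\cap E.$$
Let $r\mapsto r'$ be the automorphism of $R$ that inverts each element of $A$. Then
\begin{equation}\label{sign}
r'\equiv(-1)^kr \pmod{I^{k+1}}\qquad\text{for } r\in I^k.
\end{equation}
Since $A$ preserves commutators, we also have
\begin{equation}\label{move}
[v,w(a-1)]=[va^{-1},w](a-1)+[v(a^{-1}-1),w]
\end{equation}
for $v,w\in E$ and $a\in A$. In particular,
\begin{equation}\label{adjoint}
[v,wr]\equiv[vr',w]\pmod{E'I}\qquad\text{for } r\in R.
\end{equation}

The following is Thompson's replacement construction (\cite{Thm}, \cite[Section 8.2]{Gor}), in a form that suits all three families.

\begin{lemma}\label{replace}
Let $A\in\A_x(S)$ and $y\in E$. Suppose that $M=yI$ is abelian, and put $A^*=MC_A(M)$. Then
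\begin{enumerate}[label=(\alph*)]
\item $C_A(M)=\{a\in A\mid y(a-1)\in F\}$;
\item $A^*\in\A_x(S)$ and $A^*\cap E\subseteq M+F$;
\item if $M\neq0$, then $y$ does not centralize $A^*$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof}]
An element $a\in A$ centralizes $M$ exactly when $y(a-1)I=0$, which gives (a).

If $a,b\in A$ and $y(a-1)\equiv y(b-1)\pmod F$, then $y(ab^{-1}-1)\in F$, so $ab^{-1}\in C_A(M)$. Hence $|A:C_A(M)|\leq|M:M\cap A|$. For $A_0\in\{A,\Omega(A)\}$ it follows that
$$|MC_{A_0}(M)|=|M:M\cap A|\,|C_{A_0}(M)|\geq|A_0|.$$
The group $A^*$ is abelian, and it is elementary abelian if $A$ is. Taking $A_0=A$ for $x\in\{o,e\}$ and $A_0=\Omega(A)$ for $x=r$, we get $A^*\in\A_x(S)$. Dedekind's law gives the rest of (b).

If $y$ centralizes $A^*$, then $y\in A^*\cap E\subseteq M+F$ by Lemma \ref{basic}(a). Then $M=yI\subseteq MI$, and so $M=0$.
\end{proof}

The next lemma is a case of the replacement theorems in \cite{Gla,Kiz,All}. We include a short proof.

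\begin{lemma}\label{quadratic}
If $J_x(S)$ centralizes $E'$ but not $E$, then some $A\in\A_x(S)$ satisfies $[E,A]\neq1$ and $[E,A,A]\leq E'$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Among the members of $\A_x(S)$ that do not centralize $E$, choose $A$ with $|A\cap E|$ maximal. It suffices to prove $EI^2=0$. If this fails, there is $y\in E$ with $yI^2\neq0=yI^3$.

Here \eqref{adjoint} is an equality. For $q\in I^2$, it combines with \eqref{sign} to give $[y,yq]=[yq',y]=[yq,y]$. As $p$ is odd, $[yq,y]=0$. Thus $[yr,ys]=[yrs',y]=0$ for all $r,s\in I$, and $M=yI$ is abelian. Also $F$ centralizes $M$, since $[f,yr]=[fr',y]=0$ for $f\in F$ and $r\in I$.

So $A^*=MC_A(M)$ contains $M+F$, which is larger than $F$ because $MI\neq0$. By Lemma \ref{replace}, $A^*$ lies in $\A_x(S)$ and does not centralize $E$. This contradicts the choice of $A$.
\end{proof}

The next lemma is needed only for Theorem \ref{A}(b).

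\begin{lemma}\label{quartic}
Let $Z\leq E\leq Q$ be normal subgroups of $S$ with $[E,Q]\leq Z\leq Z(E)$. If $J_x(S)\nleq Q$, then some $A\in\A_x(S)$ satisfies $A\nleq Q$ and $[E,A;4]\leq Z$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Among the members of $\A_x(S)$ not contained in $Q$, choose $A$ with $|A\cap Z|$ maximal and, subject to this, with $|A\cap E|$ maximal. As $E'\leq Z$, it suffices to prove $EI^4\subseteq Z$. We first claim that
\begin{equation}\label{extremal}
\text{if $y\in E$, $yI$ is abelian and $yI^2\neq0$, then $C_A(yI)\leq Q$.}
\end{equation}
Suppose not, and put $M=yI$ and $A^*=MC_A(M)$. Then $A^*\in\A_x(S)$ and $A^*\nleq Q$. As $A\cap Z\leq A^*$, the choice of $A$ gives $A^*\cap Z=A\cap Z$. For $f\in F$ we therefore have
$$[y,f]=y(f-1)\in M\cap Z\leq A.$$
Hence $[yr,f]=[y,f]r=0$ for $r\in I$. So $F$ centralizes $M$, and $A^*\cap E\supseteq M+F\supsetneq F$. This contradiction proves \eqref{extremal}.

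\smallskip
\emph{Case 1: $ZI^2\neq0$.} Choose $z\in Z$ with $zI^2\neq0=zI^3$, and put $M=zI$ and $A^*=MC_A(M)$. Then $A^*\in\A_x(S)$, and $A^*\leq Q$ by \eqref{extremal}. Since $A^*\cap E\subseteq M+F$, we have $(A^*\cap E)I^2=0$.

Let $u\in E$, and put $L=uI^*$, where $I^*$ is the augmentation ideal of $\F_p[A^*]$. As $A^*\leq Q$, we have $L\leq Z$. Lemma \ref{replace}, applied to $A^*$ and $u$, shows that $A^{**}=LC_{A^*}(L)$ belongs to $\A_x(S)$.

Let $a\in C_{A^*}(L)$. Since $M\leq Z(E)$, the element $a$ acts on $E$ as some $a_1\in A$ does. By Lemma \ref{replace}(a), $u(a_1-1)\in A^*\cap E$, and hence $uI^2(a_1-1)=0$. Thus $uI^2$ centralizes $A^{**}$. Now Lemmas \ref{basic}(a) and \ref{replace}(b) give
$$uI^2\subseteq A^{**}\cap E\subseteq L+M+F\subseteq Z+F.$$
Therefore $EI^3\subseteq Z$ in this case.

\smallskip
\emph{Case 2: $ZI^2=0$.} Suppose that $uI^4\nsubseteq Z$ for some $u\in E$. Write $L_0=uR$ and $L_i=uI^i$, and let $n\geq4$ be maximal with $L_n\nsubseteq Z$. By \eqref{move},
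$$[L_i,L_{j+1}]\subseteq[L_i,L_j]I+[L_{i+1},L_j].$$
Since $ZI^2=0$, induction on $j$ gives
$$[L_i,L_j]\subseteq[L_{i+j},L_0]+[L_{i+j-1},L_0]I\qquad(i\geq1,\ j\geq0).$$
As $L_{2n-3}\subseteq Z$, we obtain
$$[L_{n-2},L_{n-1}]\subseteq[L_{2n-4},L_0]I.$$
If $n\geq5$, then $L_{2n-4}\subseteq Z$ and the right side is zero. Let $n=4$. For $q\in I^4$, formulas \eqref{adjoint} and \eqref{sign} give
$$[u,uq]\equiv[uq',u]=[uq,u]\pmod{ZI},$$
so $[uq,u]\in ZI$. For $s\in R$ it follows that $[uq,us]\equiv[uqs',u]\equiv0\pmod{ZI}$. Hence $[L_4,L_0]I\subseteq ZI^2=0$. Thus $[L_{n-2},L_{n-1}]=0$ for every $n\geq4$.

Choose $y\in L_{n-2}$ with $yI^2\neq0$. Then $M=yI$ is abelian and commutes with $y$, and $C_A(M)\leq Q$ by \eqref{extremal}. For $a\in C_A(M)$ we have
$$y(a-1)\in E(a-1)I^2\subseteq ZI^2=0.$$
So $y$ centralizes $MC_A(M)$, contrary to Lemma \ref{replace}(c).
\end{proof}

In place of $p$-stability we shall use Glauberman's norm argument (see \cite[Theorem A1.4]{Gla2} and \cite{GL}).

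\begin{lemma}[Glauberman]\label{norm}
Let $V$ be a finite $\F_p[G]$-module. Let $\X$ be a set of subgroups of $P$ such that $A^g\in\X$ whenever $A\in\X$, $g\in G$ and $A^g\leq P$. Suppose that $[U,A;p-1]=0$ for each $A\in\X$ and each composition factor $U$ of $V$. Put $T=\langle\X\rangle$ and $H=N_G(T)$. Then $P\leq H$ and $C_V(H)=C_V(G)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The only conjugate of $T$ inside $P$ is $T$, so $P\leq H$. For a vector $v$ fixed by $H$, put $\tau(v)=\sum vg$, summed over the cosets $Hg$. This vector is fixed by $G$.

We claim that $\tau(v)=v$ if $v\in C_U(H)$ and $U$ is a composition factor. Let $T$ act on the cosets by right multiplication. If $T$ fixes $Hg$, then $T^{g^{-1}h}\leq P$ for some $h\in H$, which forces $g\in H$. So the stabilizer of any coset $Hg\neq H$ lies in a maximal subgroup $T_0$ of $T$. Choose $a\notin T_0$ in a member of $\X$. The orbit of $Hg$ contributes to $\tau(v)$ an element of
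$$U(1+a+\dots+a^{p-1})=U(a-1)^{p-1}=0.$$
This proves the claim.

Now let $v\in C_V(H)$ and $w=v-|G:H|^{-1}\tau(v)$, so that $\tau(w)=0$. If $w\neq0$, take the first term $V_i$ of an ascending composition series that contains $w$. The image of $w$ in $V_i/V_{i-1}$ contradicts the claim. Hence $w=0$ and $v\in C_V(G)$.
\end{proof}

We now enlarge a normal subgroup of $G$ one step at a time. This device is used in \cite{All}, where it is credited to Stellmacher.

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Put $K=O^p(G)$. By Lemma \ref{basic}(c), it is enough to prove the following statement.
\begin{quote}
Let $X\unlhd P$ be centralized by $O^p(N)$. If $[X,J]=1$ or $p\geq5$, then $K$ centralizes $X$.
\end{quote}
Let $G$ be a counterexample of least order. Then $J$ is not normal in $G$. The hypotheses pass to subgroups containing $P$, so
\begin{equation}\label{induction}
[X,O^p(H)]=1\qquad\text{whenever } P\leq H<G.
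\end{equation}
The subgroup $X_0=C_X(K)$ is proper in $X$ and normal in $G=PK$. Choose $X_1\unlhd P$ with $X_0<X_1\leq X$ and $|X_1:X_0|=p$. Put $B=\langle X_1^G\rangle$ and $V=B/X_0$.

A $p'$-element of $C_G(O_p(G)/X_0)$ centralizes $X_0$, and hence it centralizes $O_p(G)$ by Lemma \ref{coprime}(a). So it is trivial, and $C_G(O_p(G)/X_0)$ is a normal $p$-subgroup of $G$. This subgroup contains $X_1$, because $[X_1,P]\leq X_0$. Therefore
$$B\leq O_p(G)\qquad\text{and}\qquad[B,O_p(G)]\leq X_0,$$
and $V$ is elementary abelian.

Put $E_0=[B,K]$ and $Z_0=E_0\cap X_0$. Since $E_0\leq K$ centralizes $X_0$, we have
$$[E_0,O_p(G)]\leq Z_0\leq Z(E_0),$$
and $E_0/Z_0$ is elementary abelian. Thus $E_0$ has class at most $2$, and $[u,v]^p=[u^p,v]=1$ for $u,v\in E_0$. As $p$ is odd, $u\mapsto u^p$ is a homomorphism $E_0\to Z_0$. Its kernel contains $[E_0,K]$, since $K$ centralizes $Z_0$. But $K$ is generated by $p'$-elements, so $[E_0,K]=E_0$ by Lemma \ref{coprime}. Hence $E_0$ has exponent dividing $p$.

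Now set
$$Q=D\cap O_p(G),\qquad E=D\cap E_0,\qquad Z=D\cap Z_0.$$
These subgroups are normal in $G$ by strong closure, and $[E,Q]\leq Z\leq Z(E)$. The composition factors of $B/E_0X_0$ are trivial modules, since $K$ centralizes this quotient. Also $D$ centralizes $E_0X_0/EX_0$, since $[E_0,D]\leq E$. So every composition factor of $V$ that $D$ does not centralize is a composition factor of $EX_0/X_0\cong E/Z$. It follows that Lemma \ref{norm} applies to $V$ and
$$\X=\{A\in\A_x(D)\mid[E,A;p-1]\leq Z\}.$$

Put $T=\langle\X\rangle$ and $H=N_G(T)$. Suppose that $H<G$. Then $H=PO^p(H)$ centralizes $X_1/X_0$ by \eqref{induction}, and so does $G$ by Lemma \ref{norm}. Then $K$ centralizes $X_1$ by Lemma \ref{coprime}(a), contrary to the definition of $X_0$. Hence $T\unlhd G$, and in particular $T\leq Q$.

Assume that $[X,J]=1$. Then $X_1$ centralizes the normal subgroup $T$, and hence so does $B$. Thus every member of $\X$ centralizes $E$. Moreover $J$ centralizes $E'\leq X$. Since $p-1\geq2$, Lemma \ref{quadratic} with $S=D$ shows that $J$ centralizes $E$. But then $\X=\A_x(D)$ and $J=T\unlhd G$, a contradiction.

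Assume finally that $p\geq5$. We have $J\nleq Q$ by Lemma \ref{basic}(b), since $J$ is not normal in $G$. As $p-1\geq4$, Lemma \ref{quartic} with $S=D$ gives a member of $\X$ that is not contained in $Q$. This contradicts $T\leq Q$.
\end{proof}

\section{The proofs of Theorems \ref{B} and \ref{C}}

\begin{lemma}\label{centralizer}
If $G$ has characteristic $p$, then $C_D(J)\unlhd N$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Put $U=O_p(N)$, and let $L$ be the normal closure of $C_D(J)$ in $N$. Then $L$ centralizes $J$. We have $[U,D]\leq U\cap D\unlhd N$, and so $[U,L]\leq U\cap D$.

Let $k$ be a $p'$-element of $L$. It normalizes $C_{U\cap D}(J)$, and it centralizes $\Omega(C_{U\cap D}(J))$, which lies in $J$ by Lemma \ref{basic}(a). Parts (b), (c) and (a) of Lemma \ref{coprime} show in turn that $k$ centralizes $C_{U\cap D}(J)$, $U\cap D$ and $U$. As $N$ has characteristic $p$, we get $k=1$.

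Thus $L$ is a normal $p$-subgroup of $N$, and $L\leq P$. Strong closure gives $L\leq D$, and hence $L=C_D(J)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Clearly $C_G(X)N\leq N_G(X)\leq N_G(\Omega(X))$. The last group contains $P$, so by Lemma \ref{basic}(c) we may assume that it equals $G$. Put $H=C_G(\Omega(X))\unlhd G$ and $G_1=HP$. Since $J\leq P\cap H$, the Frattini argument and Lemma \ref{basic}(b) give $G=HN$.

Every $p'$-element of $N\cap G_1$ lies in $H$ and normalizes $X$. It therefore centralizes $X$ by Lemma \ref{coprime}(b). Hence $X\leq Z_\infty(N\cap G_1)$ by Lemma \ref{basic}(c). Theorem \ref{A}(a), applied to $G_1$, gives $X\leq Z_\infty(G_1)$. So $O^p(G_1)$ centralizes $X$, and
$$G=G_1N=O^p(G_1)N=C_G(X)N.$$
The remaining assertions follow from Lemmas \ref{centralizer} and \ref{basic}(a).
\end{proof}

We need the following form of K{\i}zmaz's theorem.

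\begin{theoremn}[Allcock {\cite[Theorems 1.4 and 1.6]{All}}]\label{allcock}
If $G$ has characteristic $p$ and acts $p$-stably on each of its normal $p$-subgroups, then the intersection of the members of $\A_x(D)$ is normal in $G$.
\end{theoremn}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
By Theorem \ref{allcock} and Lemma \ref{basic}(a), we have $\Omega(Z(J))\unlhd G$. Theorem \ref{B} now gives
$$G=N_G(Z(J))=N_G(C_D(J))=C_G(C_D(J))N,$$
as required.
\end{proof}

\section{The proofs of Theorems \ref{D}, \ref{E} and \ref{G}}

We shall use two standard facts. First, factoring out $O_{p'}(G)$ does not change the fusion in $P$, and it maps normalizers of $p$-subgroups onto normalizers. In particular, if $P\leq H$ and $G=O_{p'}(G)H$, then $H$ controls strong $G$-fusion in $P$. Second, if $U$ is a normal $p$-subgroup of $G$ with $C_P(U)\leq U$, then $C_G(U)=Z(U)\times O_{p'}(G)$ by Burnside's transfer theorem, and so $G$ is $p$-constrained.

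We also need the following known results.

\begin{theoremn}\label{known}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \textup{(K{\i}zmaz \cite[Section 1]{Kiz})} Under either hypothesis of Theorem \ref{D}, the subgroup $N_G(\Omega(Z(J)))$ controls strong $G$-fusion in $P$.
\item \textup{(K{\i}zmaz \cite[Section 1]{Kiz})} If $N_G(\Omega(Z(J)))$ is $p$-nilpotent, then so is $G$.
\item \textup{(Glauberman \cite{Gla2}; see also \cite{Fla})} The characteristic subgroup $K^\infty(P)$ contains its centralizer in $P$. If $G$ is $\Qdp$-free, then $N_G(K^\infty(P))$ controls strong $G$-fusion in $P$.
\item \textup{(Glauberman \cite{GlaW,Gla2}; see also \cite{DGMP})} If $y\in Z(P)$ is centralized by $N_G(J_o(P))$, then $y^G\cap P=\{y\}$.
\end{enumerate}
\end{theoremn}

For $x=o$, parts (a) and (b) are stated in \cite{Kiz} for the smaller group $N_G(Z(J))$, which implies the form above.

\begin{lemma}\label{constrained}
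Let $X$ be $Z(J)$ or $C_D(J)$. If $P\leq H\leq N_G(\Omega(Z(J)))$ and $H$ is $p$-constrained, then $H=O_{p'}(H)N_H(X)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Theorem \ref{B}, applied to $H/O_{p'}(H)$ and the image of $D$, shows that $XO_{p'}(H)\unlhd H$. The Frattini argument completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
We may assume that $D\neq1$. Put $G_1=N_G(\Omega(Z(J)))$. Let $H=N_{G_1}(K^\infty(P))$ in case (i), and $H=G_1$ in case (ii). By Theorem \ref{known}(a),(c), in both cases $H$ is $p$-constrained and controls strong $G$-fusion in $P$. Let $X$ be $Z(J)$ or $C_D(J)$. By Lemma \ref{constrained}, $N_H(X)$ controls strong $H$-fusion in $P$. Hence $N_G(X)$ controls strong $G$-fusion in $P$.
\end{proof}

Call a subgroup $X\unlhd P$ \emph{rigid in $G$} if $y^G\cap P=y^P$ for every $y\in X$. Such a subgroup is also rigid in every subgroup of $G$ that contains $P$.

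\begin{lemma}\label{rigid}
Let $X\unlhd P$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $X_0\unlhd P$ has index $p$ in $X$ and that $G=PC_G(X_0)$. Put $\ol G=G/X_0$ and let $y\in X\setminus X_0$. If $\ol y$ is the only $\ol G$-conjugate of $\ol y$ in $\ol P$, then $PC_G(X)$ controls strong $G$-fusion in $P$.
\item $X$ is rigid in $G$ if and only if $PC_G(X)$ controls strong $G$-fusion in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(a) Let $U,U^g\leq P$. We may assume that $X_0\leq U$. Let $C$ and $C_1$ be the preimages in $G$ of $C_{\ol G}(\ol U)$ and $C_{\ol G}(\ol y)$. Every $p'$-element of $G$ centralizes $X_0$. So, by Lemma \ref{coprime}(a), $O^p(C)$ centralizes $U$ and $O^p(C_1)$ centralizes $X$. Since $\ol y\in Z(\ol P)$, we get $C_1=PC_G(X)$.

Both $y$ and $y^{g^{-1}}$ lie in $C$, and $O^p(C)$ is transitive on $Syl_p(C)$. Hence $\langle y^c,y^{g^{-1}}\rangle$ is a $p$-group for some $c\in O^p(C)$. By hypothesis, a $p$-subgroup of $\ol G$ contains at most one conjugate of $\ol y$. Thus $cg\in C_1$, and $g\in C_G(U)C_1$.

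(b) If $PC_G(X)$ controls strong fusion, then $X$ is clearly rigid. For the converse we use induction on $|X|$. Let $X\neq1$ be rigid, and choose $X_0\unlhd P$ of index $p$ in $X$. By induction, $PC_G(X_0)$ controls strong $G$-fusion in $P$, so we may replace $G$ by this subgroup. For $y\in X$ we have $y^G\cap P=y^P\subseteq yX_0$, and (a) applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{E}}]
By Lemma \ref{rigid}(b), we must show that $X$ is rigid in $G$ if it is rigid in $N$. Take a counterexample with $|G|+|X|$ minimal. Then $X\neq1$, $O_{p'}(G)=1$, and $X$ is rigid in every proper subgroup of $G$ that contains $P$.

Choose $X_0\unlhd P$ of index $p$ in $X$. It is rigid in $G$ by minimality, so $PC_G(X_0)$ controls strong $G$-fusion in $P$. Hence $X$ is not rigid in $PC_G(X_0)$, and $G=PC_G(X_0)$. Put $\ol G=G/X_0$ and take $y\in X\setminus X_0$. By Lemma \ref{rigid}, $\ol P$ contains a conjugate of $\ol y$ other than $\ol y$.

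Let $U$ be the preimage in $P$ of $J_o(\ol P)$. Then $y\in U$ and $C_P(U)\leq U$. By Theorem \ref{known}(d) in $\ol G$, some $g\in N_G(U)$ satisfies $y^g\notin yX_0$. Since $y^g\in P$, the subgroup $X$ is not rigid in $N_G(U)$. So $U\unlhd G$, and $G$ has characteristic $p$.

Now $N$ also has characteristic $p$. As $PC_N(X)$ controls strong $N$-fusion in $P$, we get
$$N=C_N(O_p(N))PC_N(X)=PC_N(X).$$
Thus $X\leq Z_\infty(N)$. By Theorem \ref{A}(b), $O^p(G)$ centralizes $X$. Hence $G=C_G(X)P$ and $X$ is rigid in $G$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{F}}]
Put $X=Z(J)$. We may assume that $\Omega(X)\unlhd G$. Let $H=C_G(\Omega(X))$, $G_1=HP$ and $T=P\cap H$. By Lemma \ref{coprime}(b), $O^p(N\cap G_1)$ centralizes $X$. So Theorem \ref{E} shows that $N_{G_1}(X)$ controls strong $G_1$-fusion in $P$. Moreover, $G=HN_G(T)$, and $N_G(T)\leq N\leq N_G(X)$ by Lemma \ref{basic}(b).

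Let $U,U^g\leq P$, and write $g=hn$ with $h\in H$ and $n\in N_G(T)$. Then $U^h=(U^g)^{n^{-1}}$ lies in $N_{G_1}(T)$, so $U^{hk}\leq P$ for some $k\in N_{G_1}(T)$. Hence $hk\in C_G(U)N_G(X)$, and therefore $g=(hk)(k^{-1}n)\in C_G(U)N_G(X)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{G}}]
(a) Let $X$ be $Z(J)$ or $C_D(J)$, with $N_G(X)$ being $p$-nilpotent, and let $G$ be a counterexample of least order. Then every proper subgroup of $G$ that contains $P$ is $p$-nilpotent. So $\Omega(Z(J))\unlhd G$ by Theorem \ref{known}(b).

Put $\ol G=G/O_p(G)$. If $\ol P\neq1$, then the normalizer of $Z(J_o(\ol P))$ is a proper subgroup of $\ol G$ containing $\ol P$, and hence it is $p$-nilpotent. By the Glauberman--Thompson theorem \cite[Theorem 8.3.1]{Gor}, $\ol G$ is $p$-nilpotent. This is also true if $\ol P=1$. Thus $G$ is $p$-solvable, and so it is $p$-constrained. Lemma \ref{constrained} gives $G=O_{p'}(G)N_G(X)$, which is $p$-nilpotent. This is a contradiction.

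(b) Since $N$ is $p$-nilpotent, $P$ controls strong $N$-fusion in $P$. By Theorem \ref{E} with $X=P$, the subgroup $PC_G(P)$ controls strong $G$-fusion in $P$. Hence $N_G(U)=C_G(U)N_P(U)$ for every $U\leq P$, and $G$ is $p$-nilpotent by Frobenius' normal complement theorem.
\end{proof}

\end{document}
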